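# On the incompleteness of type systems for determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no effective type system for determinacy is expressively complete once *affine* signals, *set* types and *name generation* are combined. At one fixed interface of the synchronous π-calculus, every recursively enumerable set of deterministic programs omits the behaviour of some deterministic polynomial-time program. At a second interface all such behaviours can be covered, but only with an exponential slowdown. The first result also holds for programs that toss coins and answer with single bits. No complexity assumption is used. Completeness is recovered when generated names are kept out of sets.

## 1 Introduction

A concurrent program is *deterministic* if what it produces does not depend on how its threads are scheduled. Many disciplines guarantee this property, among them Kahn networks [11], linear channels [12] and lattice variables [13]. For the synchronous π-calculus (Sπ-calculus), Amadio and Dogguy [3] give a type system based on two devices. *Affine usages* prevent two values from competing on a signal. *Set types* hide the order in which values were collected. Their leading example is a server that handles an unordered collection of requests and answers each one at most once.

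We ask how far any such system can go. It is bound to reject some deterministic programs, since determinism is undecidable. What matters to a programmer is whether every rejected deterministic program can be *rewritten* into an accepted one.

For other undecidable properties this is possible. Cobham's language expresses every polynomial-time function [9], and PCF with two parallel operators expresses every computable continuous functional [15]. The polynomial-time queries on unordered structures can also be covered by an effective language, which tries all orderings of the input. Whether they can be covered in polynomial time is a question of Chandra and Harel [7]. Gurevich [10] conjectured that they cannot, which would imply P ≠ NP.

For deterministic concurrency we prove that the answer is negative, even if the rewritten program may be arbitrarily slow. The following example conveys the reason. Each request to a server names an edge of a graph. The server attaches two fresh names to every vertex. For an edge between vertices carrying $a^0,a^1$ and $b^0,b^1$, it returns one of the matchings

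$$\{(a^0,b^0),(a^1,b^1)\}\qquad\text{or}\qquad\{(a^0,b^1),(a^1,b^0)\}.$$

The reply is a set and the names are fresh, so a single reply reveals nothing about the choice. Around a cycle, however, the matchings compose to the identity or to the swap, and the client can see which.

Within an instant, the server cannot tell that no further request will come. Its answers to a small batch must remain valid in every larger batch. Thus its behaviour on *finitely many small inputs* imposes parity equations on *arbitrarily large inputs*. We arrange that these equations can be met, on-line and in polynomial time, if a given machine does not halt, and that they are contradictory if it does. Every deterministic program with that behaviour then certifies that the machine does not halt.

We obtain the following results.

- When requests arrive as a stream in arbitrary order, every sound and effective system omits a polynomial-time deterministic behaviour (theorem 10).
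- When requests arrive in a tree of sets, every such system omits one or slows it down exponentially (theorem 12).
- The first result persists when sets of fresh names are replaced by random bits, and the *distribution* of the replies is required to be independent of the schedule (theorem 13).
- Complete systems, with no bound on the slowdown, exist for trees, and for streams if no generated name occurs inside a set (theorem 14).

Determinism up to the choice of fresh names goes back to Abiteboul and Kanellakis [1] and is also the guarantee proved in [13]. The gap between this notion and the usual object-creating query languages is analysed in [18]. Two earlier impossibility theorems are close in spirit to ours. Ten Cate and Kappé [16] show that no *finite* set of operators generates the deterministic fragment of Kleene algebra with tests; that fragment is nevertheless decidable. Bourgaux et al. [5] show that no effective language captures the decidable homomorphism-closed queries, by diagonalising against total algorithms of unbounded complexity. Here the omitted program runs in polynomial time, and in theorem 10 its competitors need not even terminate. Chen and Flum [8] relate one particular logic for polynomial time to optimal proof systems; theorem 12 concerns all languages and is unconditional.

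The parity argument we use is Tseitin's [17]. Pairs of interchangeable vertices are familiar from Cai, Fürer and Immerman [6]. Locally consistent observations with no global explanation, in particular on a torus, are studied in work on contextuality [4, 14]. What is new is an efficient, order-independent process whose existence is equivalent to the non-halting of a machine.

Section 2 recalls the calculus, section 3 defines deterministic servers, and section 4 states the results. The proofs are in the appendix.

## 2 Definition of the Sπ-calculus

We recall the part of [2, 3] that we need. All our arguments take place within one instant.

### 2.1 Programs

Programs are given by

$$P ::= 0 \ \big|\ A(\vec e)\ \big|\ \bar s e\ \big|\ s(x).P,K\ \big|\ [s_1=s_2]P_1,P_2\ \big|\ [u\unrhd p]P_1,P_2\ \big|\ \nu s\,P\ \big|\ (P_1\mid P_2).$$

The constructs are termination, tail call, emission, reception, comparison of names, pattern matching, name generation and parallel composition. A program comes with finitely many equations $A(\vec x)=P$. Values are built from signal names and constructors. A continuation $K$ is $0$ or a call whose arguments may contain dereferenced signals $!s$.

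Programs are simply typed. We depart from [3] in two respects. First, data types may be recursive through signal types. Second, we omit primitive function symbols, so that the number of steps measures time. Functions can still be programmed: a tail-recursive thread can number the names it knows and simulate a Turing machine with polynomial overhead.

### 2.2 Reduction

Up to renaming of bound names and the usual laws for $\mid$ and $\nu$, a program is a parallel composition of threads under some restrictions. A *step* unfolds a call, resolves a comparison or a match, or performs a reception:

$$\bar s v\mid s(x).P,K\ \longrightarrow\ \bar s v\mid [v/x]P.$$

A *run* is a sequence of steps, and $\Rightarrow$ denotes a finite run. When no step is possible the instant ends. Emissions are then erased, and each waiting reception becomes its continuation, with $!s$ replaced by a list of the values emitted on $s$. The program $\mathsf{pause}.K$ simply waits for this moment.

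Three properties are immediate. Emissions persist along a run. Runs are preserved by type-preserving permutations of names. A run of $P$ is also a run of $P\mid P'$.

We write $\approx$ for the labelled bisimulation of [2], which is preserved by parallel composition and name generation. It is used only in remark 5.

## 3 Deterministic servers

### 3.1 Types

We fix the following types.

$$
\begin{array}{lcll}
\mathit{Data}&=&\mathsf{nil}\mid\mathsf{pair}\text{ of }\mathit{Data},\mathit{Data}\mid\mathsf{ref}\text{ of }\mathit{Cell}\\
\mathit{Reply}&=&\mathsf{nil}\mid\mathsf{pair}\text{ of }\mathit{Reply},\mathit{Reply}\mid\mathsf{ref}\text{ of }\mathit{Cell}\\
&&\mid\mathsf{id}\text{ of }\mathit{Id}\mid\mathsf{set}\text{ of }\mathit{Set}(\mathit{Reply})\\
\mathit{Id}&=&\mathit{Sig}(1)&(0,0,0)\\
\mathit{Cell}&=&\mathit{Sig}(\mathit{Data})&(0,\infty,\infty)\\
\mathit{Ret}&=&\mathit{Sig}(\mathit{Reply})&(1,0,0)\\
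\mathit{Stream}&=&\mathit{Sig}(\mathsf{item}\text{ of }\mathit{Data},\mathit{Ret},\mathit{Stream})&(0,1,0)\\
\mathit{Tree}&=&\mathit{Sig}(\mathsf{leaf}\text{ of }\mathit{Data},\mathit{Ret}\mid\mathsf{node}\text{ of }\mathit{Set}(\mathit{Tree}))&(0,1,0)
\end{array}
$$

As in [3], a value of a set type is a list whose order is immaterial. The triples are the server's usages in the notation of [3]. They bound the number of emissions, of receptions during the instant, and of receptions at its end.

A *cell* is written at most once by the client and may be read freely. A *return signal*, of type $\mathit{Ret}$, is written at most once by the server and is read by the client at the end of the instant. Names of type $\mathit{Stream}$ or $\mathit{Tree}$ are called *links*. The usages explain the definitions below; we do not require programs to be typable in the affine system of [3].

Tuples and elements of finite sets are coded with $\mathsf{nil}$ and $\mathsf{pair}$. We leave $\mathsf{ref}$, $\mathsf{id}$ and $\mathsf{set}$ implicit.

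A *server* is a program with no free name other than a fixed link $s_0$. It is a *stream server* or a *tree server* according to the type of $s_0$.

### 3.2 Inputs and outcomes

**Definition 1 (input).** An input is a finite partial function $I$ from links and cells to values of the appropriate types, such that:

1. every name in $\mathrm{dom}(I)$ is reachable from $s_0$ by repeatedly passing from a name $s$ to a name occurring in $I(s)$;
2. $s_0$ does not occur in the values of $I$, and no link or return signal occurs twice in them.

We identify $I$ with the parallel composition of the emissions $\bar s\,I(s)$. Its size $|I|$ is the total size of its values. Its *heap* is its restriction to cells. Its *requests* are the pairs $(e,r)$ of a datum and a return signal found in its items or leaves.

Two stream inputs are *equivalent*, written $I\sim I'$, if they have the same heap and the same set of requests. Two tree inputs are equivalent if they differ only by the order within sets. Thus trees use only the set types of [3], whereas a stream is a set delivered one element at a time.

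A server $Q$ is *affine* if, whenever $Q\mid I\Rightarrow R$, the program $R$ emits at most one value on each return signal of $I$. These emissions form a partial function $\mathrm{out}(R)$, the *outcome*. The names in it that are restricted in $R$ are called *generated*.

We write $O\cong O'$ if a type-preserving bijection between generated names turns $O$ into $O'$, up to the order within sets. We write $O\sqsubseteq O'$ if $O$ is isomorphic in this sense to a restriction of $O'$.

### 3.3 Determinism

**Definition 2 (deterministic server).** A server $Q$ is *deterministic* if it is affine and the following holds. Whenever $I_1\sim I_2$ and $Q\mid I_i\Rightarrow R_i$ for $i=1,2$, there are runs $R_i\Rightarrow R_i'$ with $\mathrm{out}(R_1')\cong\mathrm{out}(R_2')$.

A server is *reactive* if all its runs on inputs are finite. It is *feasible* if the lengths of these runs, and the sizes of the programs they reach, are bounded by a polynomial in $|I|$. For a reactive affine server, determinism says that all maximal runs on equivalent inputs have isomorphic outcomes.

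**Definition 3 (behaviour).** A behaviour $\beta$ assigns to each input $I$ an outcome on return signals of $I$, whose non-generated names are cells occurring in $I$, so that:

- (B1) up to $\cong$, $\beta$ commutes with the type-preserving permutations of names that fix $s_0$;
- (B2) $I\sim I'$ implies $\beta(I)\cong\beta(I')$;
- (B3) $J\subseteq I$ implies $\beta(J)\sqsubseteq\beta(I)$.

**Lemma 4 (semantics).** Let $Q$ be deterministic. For each input $I$, some run of $Q\mid I$ reaches an outcome $[\![Q]\!](I)$ such that $\mathrm{out}(R)\sqsubseteq[\![Q]\!](I)$ whenever $I'\sim I$ and $Q\mid I'\Rightarrow R$. This outcome is unique up to $\cong$, and $[\![Q]\!]$ is a behaviour.

Two deterministic servers are *equivalent* if their behaviours agree up to $\cong$.

**Remark 5.** Definition 2 describes what a client that respects the types can observe. Consider the client $I\mid\mathsf{pause}.A(!r_1,\dots,!r_k,\vec x)$, where $r_1,\dots,r_k$ are the return signals of $I$. As in [3], the thread $A$ must be invariant up to $\approx$ under the reordering of sets. Such an $A$ can test whether the outcome is isomorphic to a given one. Hence a reactive affine server that violates the definition is visibly nondeterministic.

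Conversely, the servers we construct leave no thread behind. With them, the possible programs at the next instant differ only in their bound names and in the order within the arguments of $A$, so they are bisimilar. The notion is relative to the types: an untyped observer, as in [2], could inspect the order of a list that represents a set.

Finally, bisimilar deterministic servers are equivalent, since output actions on the return signals reveal the outcome. Our negative results therefore also hold for representation up to $\approx$.

## 4 Results

We first state a converse to lemma 4. A behaviour $\beta$ is *computable* if one algorithm computes $\beta(I)$ from $I$, and a second computes from $J\subseteq I$ an injection of generated names witnessing $\beta(J)\sqsubseteq\beta(I)$. The second can always be obtained from the first by search. The behaviour is *polynomial* if both algorithms run in polynomial time.

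**Lemma 6 (realisation).** From the algorithms for a computable behaviour $\beta$, one can construct a reactive deterministic server with behaviour $\beta$. The server is feasible if $\beta$ is polynomial.

### 4.1 The behaviour associated with a machine

A *machine* $M$ is a nondeterministic finite automaton with two binary stacks. Each transition changes the state and, on one stack, pushes a given bit, pops a given bit, or checks emptiness. The initial state $q_0$ differs from the final state $q_f$, and no transition leaves $q_f$. The machine *halts* if some computation from $q_0$ with empty stacks reaches $q_f$. Such machines simulate nondeterministic Turing machines with polynomial overhead.

We store computations in a heap $h$, with stacks represented as linked lists. Suppose that

$$h(x)=\langle q,l_1,l_2,x'\rangle,\qquad h(x')=\langle q',l_1',l_2',x''\rangle,$$

where $q,q'$ are states and the other components are cells. There is an *arc* from $x$ to $x'$ in the following two cases.

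- *Step.* Some transition from $q$ to $q'$ acts on stack $i$, the other stack pointer is unchanged, and:
  - for a push of $b$, $h(l_i')=\langle b,l_i\rangle$;
  - for a pop of $b$, $h(l_i)=\langle b,l_i'\rangle$;
  - for an emptiness check, $h(l_i)=\mathsf{nil}$ and $l_i'=l_i$.
- *Restart.* We have $q=q_f$, $q'=q_0$ and $h(l_1')=h(l_2')=\mathsf{nil}$.

We then call $x$ *active* and write $x^+=x'$. Its *weight* $w(x)$ is $0$ for a step and $1$ for a restart. An arc is witnessed by at most four cells, all reachable from $x$. It remains an arc, with the same weight, in every larger heap.

Let $\lambda_h(x)=1$ if the walk from $x$ along arcs uses a restart, and $\lambda_h(x)=0$ otherwise. Arithmetic on bits is modulo 2.

A *vertex* is a pair of cells. Certain requests are *edges* between vertices, and each edge $e$ has a *twist* $\kappa_h(e)$:

| datum of the request | condition | edge | twist |
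|---|---|---|---|
| $\langle0,x,y\rangle$ | $x$ active | $(x,y)\to(x^+,y)$ | $w(x)\lambda_h(y)$ |
| $\langle1,x,y\rangle$ | $y$ active | $(x,y)\to(x,y^+)$ | $0$ |

The twist of an edge may change when the heap grows. The next lemma says that the change can be absorbed at the vertices.

**Lemma 7 (change of heap).** Suppose $M$ does not halt.

1. If $x$ is active in $h$, then $\lambda_h(x)+\lambda_h(x^+)=w(x)$.
2. Let $g\subseteq h$ and put $\gamma(x,y)=\lambda_g(x)\,(\lambda_g(y)+\lambda_h(y))$. Then every edge $e:p\to p'$ relative to $g$ satisfies $\kappa_g(e)+\kappa_h(e)=\gamma(p)+\gamma(p')$.

For an input $I$ with heap $h$, define $\beta_M(I)$ as follows. Take distinct generated names $a_p^0,a_p^1$ of type $\mathit{Id}$ for all vertices $p$. Answer each edge $e:p\to p'$ with

$$\bigl\{\,(a_p^i,\ a_{p'}^{\,i+\kappa_h(e)})\ :\ i=0,1\,\bigr\},$$

and leave the other requests unanswered.

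### 4.2 Tests

A *square* consists of a heap and four requests with data

$$\langle0,x,y\rangle,\quad\langle1,x^+,y\rangle,\quad\langle1,x,y\rangle,\quad\langle0,x,y^+\rangle,$$

where $x,y$ are active, $x\ne x^+$ and $y\ne y^+$. The heap has at most eight cells, each reachable from $x$ or $y$. Each cell holds a value of the form $\mathsf{nil}$, $\langle b,l\rangle$ or $\langle q,l_1,l_2,x'\rangle$.

A *stream test* is the input that presents a square with its requests in the order above.

For trees, we place requests at distinct addresses in $\{0,1\}^n$ as follows. Take a link $t_\omega$ for each binary word $\omega$, with $s_0$ for the empty word. If $\omega$ is a proper prefix of an address, then $t_\omega$ carries $\mathsf{node}\{t_{\omega0},t_{\omega1}\}$. If $\omega$ is an address, then $t_\omega$ carries the corresponding leaf. A *tree test of depth $n$* presents a square in this way, at addresses that contain at most three 1's each.

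Up to renaming, there are finitely many stream tests. The tree tests of depth $n$ can be listed in time polynomial in $|M|+n$, and for fixed $M$ they have size $O(n)$.

An outcome on a test is *correct* if the following two conditions hold.

1. There are two-element sets $F_p$ of names, one for each of the four vertices, such that the reply to each edge $p\to p'$ is the graph of a bijection $F_p\to F_{p'}$.
2. If each $F_p$ is numbered by $0,1$, and the bijection on $e$ is written $i\mapsto i+k(e)$, then

$$\sum_e k(e)=w(x)\,w(y).\tag{$*$}$$

The sum does not depend on the numberings, because each vertex meets two of the four edges. A server *passes* a test $J$ if some run on $J$ reaches a correct outcome. For deterministic $Q$, this holds exactly when $[\![Q]\!](J)$ is correct.

**Lemma 8 (existence).** If $M$ does not halt, then $\beta_M$ is a polynomial behaviour, both for streams and for trees, and it is correct on every test.

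In this case we denote by $P_M$ the feasible deterministic server given by lemma 6.

**Lemma 9 (obstruction).** Suppose $M$ has a halting computation of $t$ steps. Then no deterministic stream server passes all stream tests of $M$. If $2^n\ge2(t+1)^2$, then no deterministic tree server passes all tree tests of depth $n$.

### 4.3 Incompleteness

If the derivations of a type system can be checked by an algorithm, then its typable programs form a recursively enumerable (r.e.) set. Apart from soundness, this is all we assume of the system.

**Theorem 10 (incompleteness).** For every r.e. set $\mathcal C$ of deterministic stream servers, there is a feasible deterministic stream server that is equivalent to no member of $\mathcal C$. It can be computed from an algorithm that enumerates $\mathcal C$.

Adding this server to $\mathcal C$ gives a strictly more expressive r.e. set, so there is no maximal one. Taking for $\mathcal C$ the servers that a theory proves deterministic gives the following consequence.

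**Corollary 11.** Let $T$ be a recursively axiomatised theory whose arithmetical theorems are true. There is a feasible deterministic server such that $T$ proves the determinism of no equivalent server.

For trees, the loss is one of efficiency.

**Theorem 12 (exponential slowdown).** For every r.e. set $\mathcal C$ of deterministic tree servers, there are a feasible deterministic tree server $P$ and $\varepsilon>0$ with the following property. If $Q\in\mathcal C$ is equivalent to $P$, then for all large $n$ there is an input of size $O(n)$ on which *every* run of $Q$ that produces all its replies takes at least $2^{\varepsilon n}$ steps.

### 4.4 Coins

Extend the calculus with a fair choice $P_1\oplus P_2$, which reduces to either side with probability $1/2$. A *scheduler* selects the next step, whenever one is possible, knowing the whole run so far.

A server with coins is *deterministic in law* if it is reactive and affine, and the distribution of its final outcome, modulo $\cong$, is the same for all schedulers and all equivalent inputs. Two such servers are equivalent if they have the same distributions.

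**Theorem 13 (incompleteness with coins).** Let $\mathcal C$ be an r.e. set of stream servers that are deterministic in law. There is a feasible stream server, deterministic in law, whose replies are single bits and which is equivalent to no member of $\mathcal C$.

### 4.5 Completeness

We return to programs without coins. Call an outcome *rigid* if no generated name occurs in it inside a set.

**Theorem 14 (completeness).** For each of the following classes, there is an r.e. set of reactive deterministic servers containing an equivalent of every member of the class:

1. the feasible deterministic tree servers;
2. the feasible deterministic stream servers whose outcomes are rigid.

By (1), theorem 12 cannot be strengthened to the conclusion of theorem 10. By (2), theorem 10 needs both generated names and sets in the replies.

## 5 Conclusion

Affine usages, set types and name generation together define a class of deterministic behaviours that no effective discipline covers, even within polynomial time. The lower bounds use little about the competing programs: their finite runs can be checked, they treat names symmetrically, and their runs remain possible when more input is present. Theorem 10 therefore also applies to competitors written in any other language with these properties.

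The argument needs incremental input, together with generated names or coins in the replies. It does not settle Gurevich's conjecture. We also leave open the exact slowdown for trees, and whether theorem 13 holds when the competitors are only required to terminate almost surely.

## A Proofs

### A.1 Proof of lemma 4

Choose a run $Q\mid I\Rightarrow R_0$ whose outcome $O$ has as many replies as possible. By persistence and affinity, every extension of this run also has outcome $O$.

Let $I'\sim I$ and $Q\mid I'\Rightarrow R$. Determinism gives $R\Rightarrow R'$ with $\mathrm{out}(R')\cong O$, so $\mathrm{out}(R)\sqsubseteq O$. Uniqueness and (B2) follow by symmetry.

Property (B1) holds because permutations preserve runs. For (B3), take a run of $Q\mid J$ reaching $[\![Q]\!](J)$, with its bound names chosen away from the names of $I$. It is also a run of $Q\mid I$, with the same outcome. □

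### A.2 Proof of lemma 6

The server starts one reader for each link or cell it discovers. The readers report to a main thread, which accepts one report per round. Each round has a signal $c$ for bids and a signal $d$ for the decision. We abbreviate a reception followed by a match on a tuple.

$$
\begin{array}{lcl}
P&=&\nu c,d\ \bigl(\mathit{Read}(s_0,c,d)\mid\mathit{Main}(c,d,z_0)\bigr)\\
\mathit{Read}(s,c,d)&=&s(v).\bigl(\nu t\ \mathit{Bid}(t,\langle s,v\rangle,c,d)\bigr),0\\
\mathit{Bid}(t,y,c,d)&=&\bar c\langle t,y\rangle\mid d(\langle t',c',d'\rangle).\bigl([t=t']\,0,\ \mathit{Bid}(t,y,c',d')\bigr),0\\
\mathit{Main}(c,d,z)&=&c(\langle t,y\rangle).\bigl(\nu c',d'\ (\bar d\langle t,c',d'\rangle\mid\mathit{Update}(y,z,c',d'))\bigr),0
\end{array}
$$

There is one copy of $\mathit{Read}$ for links and one for cells, and reports are tagged accordingly.

The state $z$ consists of the part $J\subseteq I$ reported so far, and an injection $\theta$ from the generated names of $\beta(J)$ to restricted names. The invariant is that the replies emitted so far are $\theta\beta(J)$, up to the order within sets. Initially $J$ and $\theta$ are empty. Input names are passed to the algorithms as numbers, in order of discovery, which is harmless by (B1).

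On a report $\langle s,v\rangle$, the sequential thread $\mathit{Update}$ does the following.

1. It forms the input $J'=J\cup\{s\mapsto v\}$. It computes $\beta(J')$ and the injection $\iota$ witnessing $\beta(J)\sqsubseteq\beta(J')$.
2. It defines $\theta'$ by $\theta'\circ\iota=\theta$, generating fresh names outside the range of $\iota$.
3. It emits $\theta'\beta(J')(r)$ on each return signal $r$ in $\mathrm{dom}\,\beta(J')\setminus\mathrm{dom}\,\beta(J)$.
4. It starts $\mathit{Read}(s',c',d')$ for each link or cell $s'$ in $v$ not seen before, and calls $\mathit{Main}(c',d',(J',\theta'))$.

This preserves the invariant and uses each return signal at most once.

A report moves to the next round only after it has lost the present one. Hence it wins at most once, and at most $|\mathrm{dom}(I)|$ rounds are completed. Each report takes a bounded number of steps per round. So the server is reactive, and it is feasible if $\beta$ is polynomial.

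Consider the end of a maximal run. The main thread is waiting on the current signal $c$. Suppose that a discovered name $s\in\mathrm{dom}(I)$ is not in $\mathrm{dom}(J)$. Its reader has received $I(s)$. Since decisions persist, its report has passed through all completed rounds since its start and is emitted on $c$. The main thread can then take a step, a contradiction.

Every name of $\mathrm{dom}(I)$ is reachable from $s_0$, so $J=I$. Thus every maximal run ends with an outcome isomorphic to $\beta(I)$, and determinism follows from (B2). □

### A.3 Proof of lemma 7

(1) For a step, the walk from $x$ uses a restart exactly when the walk from $x^+$ does. For a restart we have $\lambda_h(x)=1$, and we must show $\lambda_h(x^+)=0$.

Say that $l$ *represents* the empty word if $h(l)=\mathsf{nil}$. Say that it represents $b\omega$ if $h(l)=\langle b,l'\rangle$ and $l'$ represents $\omega$. Then $x^+$ represents the initial configuration of $M$.

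Since $h$ is a function, a step arc leads from a cell representing a configuration to a cell representing a successor of that configuration. If the walk from $x^+$ used a restart, the source of the first one would represent a reachable configuration with state $q_f$. This is impossible because $M$ does not halt.

(2) Put $\delta=\lambda_g+\lambda_h$. Applying (1) to both heaps gives $\delta(y)=\delta(y^+)$ whenever $y$ is active in $g$. For an edge $e$ with datum $\langle0,x,y\rangle$,

$$\gamma(x,y)+\gamma(x^+,y)=(\lambda_g(x)+\lambda_g(x^+))\,\delta(y)=w(x)\delta(y)=\kappa_g(e)+\kappa_h(e).$$

For an edge with datum $\langle1,x,y\rangle$, both twists are $0$, and

$$\gamma(x,y)+\gamma(x,y^+)=\lambda_g(x)\,(\delta(y)+\delta(y^+))=0.\qquad\square$$

### A.4 Proof of lemma 8

The outcome $\beta_M(I)$ depends only on the heap and the set of requests, and its definition only compares names for equality. This gives (B1) and (B2).

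Let $J\subseteq I$ have heaps $g\subseteq h$. Every edge of $J$ is an edge of $I$ with the same ends. Take $\gamma$ from lemma 7 and rename each $a_p^i$ to $a_p^{\,i+\gamma(p)}$. For an edge $e:p\to p'$ of $J$, this sends

$$(a_p^i,\ a_{p'}^{\,i+\kappa_g(e)})\quad\text{to}\quad(a_p^j,\ a_{p'}^{\,j+\kappa_h(e)}),\qquad\text{where } j=i+\gamma(p).$$

So it sends the reply to $e$ in $\beta_M(J)$ to the reply in $\beta_M(I)$, up to order. This proves (B3).

The value $\lambda_h(x)$ is found by following at most $|\mathrm{dom}(h)|$ arcs. Hence both $\beta_M$ and the renaming are computable in polynomial time.

On a test, take $F_p=\{a_p^0,a_p^1\}$. By lemma 7(1), the four twists add up to

$$w(x)\lambda_h(y)+w(x)\lambda_h(y^+)=w(x)w(y).\qquad\square$$

### A.5 Proof of lemma 9

Put $m=t+1\ge2$. We store the halting computation in a heap $h$. There is one cell holding $\mathsf{nil}$, one new stack cell for each push, and one cell $x_i$ for each configuration, where $0\le i<m$. The last field of $x_i$ points to $x_{i+1}$, with indices modulo $m$. Then every $x_i$ is active, $x_i^+=x_{i+1}$, and $w(x_i)=1$ exactly when $i=m-1$.

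Let $I$ have heap $h$ and $2m^2$ requests, with data $\langle b,x_i,x_j\rangle$ for $b\in\{0,1\}$ and $0\le i,j<m$. For streams, list them in any order. For trees, place them at distinct addresses of length $n$, which is possible because $2^n\ge2m^2$.

These requests are the edges of an $m\times m$ torus. Its face $(i,j)$ consists of the four requests of section 4.2 with $x=x_i$ and $y=x_j$. Together with the cells witnessing the two arcs, a face is a square. Each edge belongs to exactly two faces.

Suppose a deterministic server $Q$ passes all the tests, and put $O=[\![Q]\!](I)$. We claim that $O$ is correct on each face.

For streams, move the four requests of the face to the front. The resulting input is equivalent to $I$ and contains a renamed test. The claim follows from (B1)–(B3).

For trees, let $J\subseteq I$ consist of the four paths to these requests and the heap of the square. The paths branch at exactly three nodes. At every other inner node on them, exchange the children if necessary so that the child in use is child $0$. Each address now has at most three 1's. Thus $J$ is a test up to renaming and $\sim$, and the claim again follows from (B1)–(B3).

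Consider the four edges at the vertex $p=(x_i,x_j)$.

- The two outgoing edges lie in the face $(i,j)$.
- The incoming edge of direction $0$ and the outgoing edge of direction $1$ lie in the face $(i-1,j)$.
- The incoming edge of direction $1$ and the outgoing edge of direction $0$ lie in the face $(i,j-1)$.

Hence all four replies use the same two-element set $F_p$ at $p$. Number each $F_p$ once and for all. This assigns a bit $k(e)$ to every edge, and $(*)$ holds on every face.

Add these equations. Each edge is counted twice, so

$$0=\sum_{i,j}w(x_i)w(x_j)=1,$$

a contradiction. □

### A.6 Proof of theorem 10

Let $S$ be the set of machines $M$ such that some $Q\in\mathcal C$ passes all stream tests of $M$. There are finitely many tests, computable from $M$, and each pass is witnessed by a finite run. So $S$ is r.e., uniformly in the enumeration of $\mathcal C$.

By Kleene's recursion theorem, we can compute a machine $M$ that halts if and only if $M\in S$. By lemma 9, no halting machine belongs to $S$. Therefore $M$ does not halt and $M\notin S$.

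By lemmas 6 and 8, the server $P_M$ is feasible and deterministic, and it passes all the tests. An equivalent member of $\mathcal C$ would pass them too, contradicting $M\notin S$. □

### A.7 Proof of theorem 12

A *certificate of depth $n$ for $M$* is a string $z$ containing:

- the number $n\ge2$ in unary;
- a server $Q$, with a computation of the enumerating algorithm that outputs $Q$;
- for each tree test of $M$ of depth $n$, the sequence of choices made in a run by which $Q$ passes it.

A choice specifies a thread and, for a reception, an emission. If values are stored with sharing, a run can be replayed in time polynomial in its length and in the size of the initial program. Correct replies have bounded size. Hence certificates can be checked in time polynomial in $|M|+|z|$.

For a machine $u$ and a string $y$, let $u[y]$ be the machine that pushes $y$ on its first stack and then runs $u$. Let $U$ be a machine that behaves as follows on $y=\langle u,k\rangle$, where $k$ is in unary. It constructs $u[y]$ and guesses a string $z$. It reaches its final state exactly when $z$ is a certificate for $u[y]$ of some depth $n$ with

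$$(|y|+|z|)^k\le2^n.\tag{$**$}$$

All this takes time polynomial in $|y|+|z|$. So there is a constant $a$, independent of $k$, with the following property. If $y=\langle U,k\rangle$ and the guess $z$ succeeds, then $U[y]$ has a halting computation of at most $(|y|+|z|)^a$ steps. Fix

$$k=2a+3,\qquad y=\langle U,k\rangle,\qquad M=U[y].$$

Suppose $M$ halts, by guessing a certificate $z$ of depth $n$. Put $L=|y|+|z|\ge2$. Then $M$ has a halting computation of $t\le L^a$ steps, and

$$2(t+1)^2\le8L^{2a}\le L^k\le2^n.$$

By lemma 9, no certificate of depth $n$ exists. This contradiction shows that $M$ does not halt. Consequently, every certificate for $M$ violates $(**)$.

Take $P=P_M$, and let $Q\in\mathcal C$ be equivalent to $P$. By lemma 8, $[\![Q]\!]$ answers all four requests of each test correctly. By lemma 4, any run that produces the four replies passes the test.

Let $T(n)$ be the maximum, over the tests of depth $n$, of the length of a shortest such run. These runs give a certificate with

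$$|y|+|z|\le C\,(n+T(n))^b,$$

where $C$ depends on $Q$ and $M$, and $b$ is an absolute constant. Since $(**)$ fails,

$$n+T(n)>C^{-1/b}\,2^{n/(kb)}.$$

The tests have size $O(n)$, so the theorem holds with $\varepsilon=1/(2kb)$. □

### A.8 Proof of theorem 13

Now call an outcome on a test *correct* if its four replies are bits $k(e)$ satisfying $(*)$. Say that a server *passes* a test if every maximal run on it ends with a correct outcome. For a reactive server the tree of runs is finitely branching and has no infinite path. It is therefore finite, and passing is decidable.

*Existence.* Suppose $M$ does not halt. For an input $I$ with heap $h$, let $V(I)$ be the following affine space of bit vectors, indexed by the edges of $I$:

$$V(I)=\bigl\{\,\bigl(\kappa_h(e)+\gamma(p)+\gamma(p')\bigr)_{e:p\to p'}\ :\ \gamma\text{ a function from vertices to bits}\,\bigr\}.$$

It depends only on the equivalence class of $I$. If $J\subseteq I$, then by lemma 7(2) restriction maps $V(I)$ onto $V(J)$. This map is affine, so all its fibres have the same size.

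Use the server of A.2 with a different $\mathit{Update}$. The state is $(J,o)$, where $o\in V(J)$ is the vector of replies emitted so far. When $J$ grows to $J'$, the thread computes the fibre of $o$ in $V(J')$ by Gaussian elimination. It picks a uniform element of this fibre, tossing one coin per dimension, and emits the new coordinates. As in A.2, the server is feasible and affine, and every maximal run ends with $J=I$.

We claim that from a round begun in state $(J,o)$, under any scheduler, the final outcome is uniform on the fibre of $o$ in $V(I)$. The proof is by induction on $|\mathrm{dom}(I)\setminus\mathrm{dom}(J)|$, the case $J=I$ being immediate.

The next report is selected before the coins of its round are tossed. Conditionally on the run up to that selection, the new vector $o'$ is uniform on the fibre of $o$ in $V(J')$. By induction, the final outcome is then uniform on the fibre of $o'$ in $V(I)$. These fibres have equal size and partition the fibre of $o$, which proves the claim.

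Thus the final outcome is uniform on $V(I)$, and the server is deterministic in law. On a test $J$, every element of $V(J)$ satisfies $(*)$ by the calculation in A.4. Every equivalent server also passes the tests, because each of its maximal runs has positive probability under some scheduler.

*Obstruction.* Suppose $M$ halts, and that $Q$ is deterministic in law and passes all stream tests. Take the input $I$ of A.5.

For each face there are an input $I'\sim I$ and a renamed test $J\subseteq I'$ presenting that face. Schedule $Q\mid I'$ by first carrying out a maximal run of $Q\mid J$. By persistence and affinity, the final outcome satisfies $(*)$ on this face with probability 1.

The distribution of the outcome depends neither on $I'$ nor on the scheduler. Hence, with probability 1, the equations of all $m^2$ faces hold together. Adding them gives $0=1$, as before.

The argument of A.6 now applies with this notion of passing. □

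### A.9 Proof of theorem 14

Fix an arbitrary server $P$ and a number $k$. Put $f(n)=n^{n+1}$ in case (1) and $f(n)=3n$ in case (2). Call $n$ *good* if the following hold on inputs $I$ of size at most $f(n)$:

- every run has at most $(|I|+2)^k$ steps and emits at most one value on each return signal;
- maximal runs on equivalent inputs have isomorphic outcomes, which we denote by $\beta_P(I)$;
- in case (2), these outcomes are rigid.

There are finitely many such inputs up to renaming, so goodness is decidable. It is also downward closed. If $n$ is good then, as in A.1, $\beta_P$ satisfies (B1)–(B3) on inputs of size at most $f(n)$.

For each good $n$ we construct below a behaviour $\beta_n$ on *all* inputs. It is computable uniformly in $P$, $k$ and $n$, and it agrees with $\beta_P$ on inputs of size at most $n$.

Given these behaviours, let $\beta(I)=\beta_n(I)$ for the largest good $n\le|I|$, and let $\beta(I)$ be empty if there is none. If all numbers are good, then $\beta\cong\beta_P$. If there is a largest good number $N$, then $\beta\cong\beta_N$. Otherwise $\beta$ is empty everywhere. In each case $\beta$ is a computable behaviour, and lemma 6 turns it into a reactive deterministic server.

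Enumerate these servers over all pairs $(P,k)$. If $P$ belongs to the given class, then for some $k$ all numbers are good, and the resulting server is equivalent to $P$. It remains to construct $\beta_n$.

*Case (1).* Let $I{\restriction}n$ consist of the emissions of $I$ that lie on a chain of at most $n$ emissions starting at $s_0$, all with values of size at most $n$. This is an input of size at most $n^{n+1}$, and it equals $I$ when $|I|\le n$. The operation preserves $\subseteq$ and $\sim$ and commutes with renaming. So we may take $\beta_n(I)=\beta_P(I{\restriction}n)$.

*Case (2).* We work with inputs up to $\sim$. Write $J\preceq I$ if the heap and the requests of $J$ are included in those of $I$. Equivalently, $J\subseteq I'$ for some $I'\sim I$. If $J,J'\preceq I$, then they have a union $J\cup J'\preceq I$ of size at most $|J|+|J'|$.

The *shape* of a reply is its value up to the order within sets, with each occurrence of a generated name replaced by a hole. In a rigid outcome, reordering sets moves no hole. Such an outcome is therefore determined up to $\cong$ by its shapes and by the equivalence relation saying which holes hold the same name.

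A *cause* of a return signal $r$ in $I$ is an input $J\preceq I$ with $|J|\le n$ and $r\in\mathrm{dom}\,\beta_P(J)$. The outcome $\beta_n(I)$ answers exactly the signals that have a cause.

The shape of the reply on $r$ is its shape in $\beta_P(J)$, for a cause $J$. Two causes $J,J'$ give the same shape, since both outcomes embed in $\beta_P(J\cup J')$.

Consider holes in the replies on $r$ and $r'$, with causes $J$ and $J'$. Identify them if they hold the same name in $\beta_P(J\cup J')$. This does not depend on the causes: replace one cause at a time, and compare within the union of the three causes involved, which has size at most $3n$. The relation is reflexive and symmetric. It is transitive because any three holes can likewise be compared in the union of three causes. Filling each class with its own generated name defines $\beta_n(I)$.

Properties (B1) and (B2) are immediate. Property (B3) holds because a cause in an input remains a cause in every larger input. If $|I|\le n$, then $I$ itself is a cause of every signal that has one, so $\beta_n(I)\cong\beta_P(I)$. □
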